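\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}

\numberwithin{equation}{section}

\begin{document}

\title{On an exchange lemma for conductor submonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger, Yan, and Zhong proved that the conductor submonoids of a factorial monoid are precisely its gap absorbing submonoids, and that their catenary degree is at most three. We derive both theorems, in full generality and independently of each other, from one elementary exchange lemma. The same lemma shows that every Betti element of such a monoid is a product of two atoms.
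\end{abstract}

\maketitle

\smallskip
\section{Introduction} \label{1}
\smallskip

Adjoining the identity to a proper ideal of a free abelian monoid usually destroys unique factorization, but the resulting arithmetic is still very regular. Baeth \cite{Ba23} studied these monoids when the ideal has finite complement. Cisto, Garc\'ia-S\'anchez, and Llena \cite{CGL} dropped the finiteness assumption and called them ideal extensions. They singled out the gap absorbing ones, showed that these have catenary degree at most four, and conjectured that all ideal extensions are gap absorbing.

\smallskip
Geroldinger, Yan, and Zhong \cite{GYZ} passed to the wider class of conductor submonoids of factorial monoids. They proved that a submonoid is a conductor submonoid if and only if it is gap absorbing (\cite[Theorem 3.8]{GYZ}), and that its catenary degree is then at most three (\cite[Theorem 5.1]{GYZ}). This settled the above conjecture as well as \cite[Conjecture 4.16]{Ba23}. Their proofs are the only ones known to us. The first is a case analysis based on minimal elements of the ideal. The second uses the first theorem, a reduction to free abelian monoids, and a further case analysis for extremal factorizations of a minimal counterexample.

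\smallskip
In this note we give short proofs of both theorems. Instead of working with factorizations, we write an element as a product of a \emph{fixed} number of non-units, which need not be atoms. A factor that is not an atom can hand any of its primes over to another factor and remain a non-unit, so nothing has to be repaired after such a move. With two factors, this yields the gap absorbing property. With three factors, each move leaves one factor untouched, and this yields the bound for the catenary degree.

Two ingredients are not new. Moving one prime at a time is a tool in \cite[Section 2]{CGL} and in the proof of \cite[Theorem 5.1]{GYZ}. Induction along factorizations with a common atom is the standard approach to catenary degrees (see \cite{CGLPR06, Ph10}). Our contribution is to apply them to decompositions into a fixed number of non-units. No result from the literature is used in the proofs.

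\smallskip
Section \ref{2} fixes the notation. In Section \ref{3}, we prove the exchange lemma (Lemma \ref{3.2}) and the characterization by the gap absorbing property (Theorem \ref{3.3}). In Section \ref{4}, we bound the catenary degree (Theorem \ref{4.1}), and we close with a supplement on Betti elements (Proposition \ref{4.2}).

\smallskip
\section{Preliminaries} \label{2}
\smallskip

Our notation follows \cite{Ge-HK06, GYZ}. All monoids are commutative and cancellative. For a monoid $H$, we write $H^{\times}$ for its group of units and $\mathcal A (H)$ for its set of atoms. Products of subsets are taken elementwise.

Throughout, $F$ is a factorial monoid and $P$ is a set of representatives of its primes. For $a \in F$ and $p \in P$, let $\mathsf v_p (a)$ be the exponent of $p$ in $a$, and set $|a|_F = \sum_{p \in P} \mathsf v_p (a)$. If $H \subset F$ is a submonoid with $H^{\times} = H \cap F^{\times}$, then induction on $|a|_F$ shows that each non-unit $a$ of $H$ is a product of atoms of $H$.

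\smallskip
\noindent
{\bf Factorizations and chains.} Let $H$ be such a submonoid and let $a \in H$. A {\it factorization} of $a$ is a formal unordered product $z$ of atoms of $H/H^{\times}$ whose value is $aH^{\times}$, and its {\it length} $|z|$ is the number of factors. An atom $u$ of $H$ {\it occurs} in $z$ if $uH^{\times}$ is one of the factors. We write $\mathsf Z (a)$ for the set of factorizations and $\mathsf L (a) = \{ |z| \colon z \in \mathsf Z (a) \}$ for the {\it length set} of $a$.

The {\it distance} of two factorizations is the larger of the two lengths that remain after their common factors have been cancelled. An {\it $N$-chain} is a finite sequence in $\mathsf Z (a)$ whose consecutive members have distance at most $N$. The {\it catenary degree} $\mathsf c (a)$ is the least $N$ such that any two factorizations of $a$ are joined by an $N$-chain, and $\mathsf c (H) = \sup \{ \mathsf c (a) \colon a \in H \}$.

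\smallskip
\noindent
{\bf Conductor submonoids.} Let $H \subset F$ be a submonoid whose set of non-units
\[
\m = H \setminus H^{\times}
\]
is nonempty. Then $\mathcal A (H) = \m \setminus \m^2$, where $\m^2 = \m \m$. The elements of $F \setminus H$ are the {\it gaps} of $H$. As in \cite[Definitions 3.3 and 3.6]{GYZ}, we say that $H$ is
\begin{itemize}
\item a {\it conductor submonoid} of $F$ if $\m F \subset \m$, and

\item {\it gap absorbing} if $H^{\times} = H \cap F^{\times}$ and $(F \setminus H) \mathcal A (H) \subset \mathcal A (H) \cup \mathcal A (H) \mathcal A (H)$.
\end{itemize}
Suppose that $H$ is a conductor submonoid. Since $1 \notin \m$, no unit of $F$ lies in $\m$, whence $H^{\times} = H \cap F^{\times}$. Moreover,
\begin{equation} \label{square}
\m^2 F \subset \m^2 \,.
\end{equation}

\smallskip
\section{Splittings and the gap absorbing property} \label{3}
\smallskip

We begin with the decompositions that will take the place of factorizations.

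\begin{definition} \label{3.1}
Let $H \subset F$ be a conductor submonoid, $a \in H$, and $k \in \N$. A {\it $k$-splitting} of $a$ is a tuple $(a_1, \ldots, a_k)$ of elements of $\m$ with product $a$. A {\it move} replaces two entries $a_i, a_j$, with $i \ne j$, by $p^{-1}a_i, pa_j$, where $p \in P$ is such that $p^{-1}a_i \in \m$.
\end{definition}

Since $p a_j \in \m$, the result of a move is again a $k$-splitting of $a$. In the next lemma, the elements $c_i$ need not lie in $H$, and they may be units.

\begin{lemma}[Exchange lemma] \label{3.2}
Let $H \subset F$ be a conductor submonoid, let $a \in H$, and let $\Omega$ be a nonempty set of $k$-splittings of $a$ which is closed under moves. If $a = c_1 \cdot \ldots \cdot c_k$ with $c_1, \ldots, c_k \in F$, then there is $(a_1, \ldots, a_k) \in \Omega$ such that each $a_i$ is an atom of $H$ or divides $c_i$ in $F$.
\end{lemma}

\begin{proof}
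Choose $(a_1, \ldots, a_k) \in \Omega$ for which the non-negative integer
\[
\sum_{i=1}^k \sum_{p \in P} \max \{ 0, \, \mathsf v_p (a_i) - \mathsf v_p (c_i) \}
\]
is minimal. Assume that some $a_i$ is neither an atom nor a divisor of $c_i$. Then $a_i = bb'$ with $b, b' \in \m$, and $\mathsf v_p (a_i) > \mathsf v_p (c_i)$ for some $p \in P$. The prime $p$ divides one of the two factors, say $b'$, whence $p^{-1}a_i \in bF \subset \m$. Since both tuples have product $a$, there is $j \ne i$ with $\mathsf v_p (a_j) < \mathsf v_p (c_j)$. Moving $p$ from $a_i$ to $a_j$ lowers the sum by one, a contradiction.
\end{proof}

The case $k=2$ gives \cite[Theorem 3.8]{GYZ}.

\begin{theorem} \label{3.3}
A submonoid $H$ of a factorial monoid $F$ is gap absorbing if and only if it is a conductor submonoid of $F$.
\end{theorem}

\begin{proof}
Let $H$ be gap absorbing. Then $uF \subset H$ for every atom $u$, and hence $\m F \subset H$, because each element of $\m$ is a product of atoms. Since $\m$ contains no unit of $F$, neither does $\m F$. Thus $\m F \subset \m$.

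Conversely, let $H$ be a conductor submonoid, let $c_1$ be a gap, and let $c_2$ be an atom. Then $a = c_1c_2 \in \m$. If $a$ is not an atom, then the set of all $2$-splittings of $a$ is nonempty, and we let $(a_1, a_2)$ be a member of it as in Lemma \ref{3.2}. If $a_i$ were not an atom, then it would lie in $\m^2$ and divide $c_i$, so that $c_i \in \m^2$ by \eqref{square}. This is false for gaps and for atoms. Therefore $a = a_1a_2 \in \mathcal A (H) \mathcal A (H)$.
\end{proof}

The original definition in \cite[Section 2]{CGL} also asks that a product of two gaps, if it lies in $\m$, be an atom or a product of two atoms. The same argument covers this condition, since it uses only that $c_1 c_2 \in \m$ and $c_1, c_2 \notin \m^2$.

\smallskip
\section{Chains of factorizations in conductor submonoids} \label{4}
\smallskip

The case $k=3$ of the exchange lemma gives \cite[Theorem 5.1]{GYZ}. The bound is attained by the additive monoid $\N_0 \setminus \{1\} \subset \N_0$, in which $2+2+2$ and $3+3$ are the only factorizations of $6$.

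\begin{theorem} \label{4.1}
Let $H$ be a conductor submonoid of a factorial monoid $F$. Then $\mathsf c (H) \le 3$, and $\mathsf L (a)$ is an interval for every $a \in H$.
\end{theorem}

\begin{proof}
We show that $\mathsf c (a) \le 3$ for all $a \in H$ by induction on $|a|_F$. Call two factorizations of $a$ {\it equivalent} if they are joined by a $3$-chain. If an atom $u$ occurs in both, then we can cancel it and apply the induction hypothesis to $u^{-1}a$. Thus
\begin{equation} \label{common}
\text{factorizations of $a$ with a common atom are equivalent.}
\end{equation}
Any two factorizations of length at most $3$ have distance at most $3$, so we are done if every equivalence class contains such a factorization. Otherwise, let $K$ be a class all of whose members have length at least $4$. We show that every $z \in \mathsf Z (a)$ lies in $K$.

Let $\Omega$ be the set of all $3$-splittings $(a_1, a_2, a_3)$ of $a$ such that $z_1z_2z_3 \in K$ for some $z_i \in \mathsf Z (a_i)$. Grouping the atoms of a member of $K$ into three blocks shows that $\Omega \ne \emptyset$. A move leaves some entry $a_i$ unchanged. If we keep its factorization $z_i$ and factor the two new entries arbitrarily, then we stay in $K$ by \eqref{common}. Hence $\Omega$ is closed under moves.

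Let $u$ be an atom occurring in $z$. We apply Lemma \ref{3.2} with
\[
(c_1, c_2, c_3) = (u^{-1}a, \, u, \, 1)
\]
and obtain a splitting $(a_1, a_2, a_3) \in \Omega$, with $z_1z_2z_3 \in K$ as above. Since $|z_1z_2z_3| \ge 4$, some $a_i$ is not an atom. It divides $c_i$, whence $c_i \in \m^2$ by \eqref{square}, and this forces $i=1$. Let $w$ be an atom occurring in $z_1$. As $a_1$ is not an atom, we have $a_1 \in w \m$, and therefore
\[
a = uc_1 \in u a_1 F \subset u w \m F \subset uw \m \,.
\]
So $a$ has a factorization in which both $u$ and $w$ occur. It shares $u$ with $z$ and $w$ with $z_1z_2z_3$, whence $z \in K$ by \eqref{common}. This proves that $\mathsf c (H) \le 3$.

Finally, consider two distinct consecutive members of a $3$-chain. After cancelling their common factors, we are left with distinct factorizations of one element, which is therefore neither a unit nor an atom. Their lengths lie in $\{2,3\}$. Thus lengths change by at most one in each step of a $3$-chain, and $\mathsf L (a)$ is an interval.
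\end{proof}

We add an application of the exchange lemma which goes beyond \cite{GYZ}. Two factorizations of $a$ lie in the same {\it $\mathcal R$-class} if they are joined by a finite sequence in $\mathsf Z (a)$ whose consecutive members have an atom in common, and $a$ is a {\it Betti element} if it has more than one $\mathcal R$-class. Cisto, Garc\'ia-S\'anchez, and Llena showed that the Betti elements of their gap absorbing monoids are products of at most three atoms, and they reported finding no example in which two atoms do not suffice (\cite[Introduction and Section 3]{CGL}). There is no such example.

\begin{proposition} \label{4.2}
Let $H$ be a conductor submonoid of a factorial monoid $F$. Then every Betti element of $H$ is a product of two atoms.
\end{proposition}

\begin{proof}
Units and atoms have only one factorization. So let $a \in \m^2 \setminus \mathcal A (H) \mathcal A (H)$; we show that $a$ has only one $\mathcal R$-class. If $(b, c)$ is a $2$-splitting of $a$, then $\mathsf Z (b) \mathsf Z (c)$ lies in a single $\mathcal R$-class, because the factorizations of $b$ and of $c$ can be changed one after the other. We denote this class by $[b]$. Then $[b] = [c]$, and $[b'] = [b]$ whenever $b' \in \m$ divides $b$ in $H$.

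We claim that moves preserve this class, that is, $[bp] = [b]$ whenever $a = bpc$ with $b, c \in \m$ and $p \in P$. As $[bp] = [c]$, the claim is symmetric in $b$ and $c$. If $b = b_1b_2$ with $b_1, b_2 \in \m$, then $b_1$ divides $b$ and $bp$ in $H$, and the claim follows. Thus we may suppose that $b$ and $c$ are atoms. By the choice of $a$, neither $bp$ nor $pc$ is an atom, say $bp = b_1b_2$ and $pc = d_1d_2$, with all four factors in $\m$ and with $p$ dividing $b_2$ in $F$. Then $b \in b_1F$, whence $a = b d_1d_2 \in b_1d_1 \m$ and
\[
[bp] = [b_1] = [b_1d_1] = [d_1] = [pc] = [b] \,.
\]

Now let $K$ be an $\mathcal R$-class, let $z \in \mathsf Z (a)$, and let $u$ be an atom occurring in $z$. The $2$-splittings $(a_1, a_2)$ of $a$ with $[a_1] = K$ form a nonempty set which is closed under moves. Choose $(a_1, a_2)$ in it as in Lemma \ref{3.2}, with $(c_1, c_2) = (u^{-1}a, u)$. By \eqref{square}, $a_2$ is an atom. Hence $a_1$ is not, so it divides $u^{-1}a$ in $F$, and $a_1 \in w\m$ for some atom $w$. Then $u^{-1}a \in w \m$, and we obtain $z \in [u^{-1}a] = [w] = [a_1] = K$.
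\end{proof}

\end{document}
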